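\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Macroscopic quantum tunneling and self-trapping of a Bose mixture with quantum fluctuations beyond the scalar approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a symmetric two-component condensate with the Lee-Huang-Yang term in a double-well trap, without assuming that the components share one wave function. The resulting four-mode model is analyzed in the dilute limit, where the spin mode is stiff. Scalar Josephson oscillations are shown to be stable for all times if the relative phase stays below $\pi/2$. At larger amplitude a tiny spin perturbation causes phase slips, and the Josephson energy $-\cos\psi$ is replaced by $-|\cos\psi|$. This gives a new criterion for long-lived self-trapping. For the Lee-Huang-Yang fluid the critical nonlinearity is less than half of the value predicted by the scalar dimer. A sharp criterion for permanent self-trapping, valid for arbitrary spin excitation, is also obtained. All results are analytical.
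\end{abstract}

\section{Introduction}

Quantum fluctuations add to the energy of a dilute Bose gas the correction calculated by Lee, Huang and Yang (LHY)~\cite{LHY}. In a two-component Bose-Einstein condensate (BEC) the mean-field repulsion and attraction can almost cancel, and this correction then governs the dynamics. It gives rise to quantum droplets~\cite{Petrov} and, at exact cancellation, to the LHY fluid~\cite{Jor,Skov}.

Josephson oscillations and self-trapping in a double well~\cite{TM} are sensitive to this nonlinearity. Abdullaev, Galimzyanov and Shermakhmatov~\cite{AGS} derived the dimer model with the LHY term, and found its Josephson frequencies and self-trapping condition. One-dimensional liquids were then studied in Refs.~\cite{Wys,AGS2,Singh}, and two-dimensional dual-core traps in Ref.~\cite{OA}. These dimer models use the scalar approximation, in which one wave function describes both components.

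Junctions with two independent components have been studied at the mean-field level, including their spin modes, $\pi$-states and chaotic motion~\cite{AL,Mazz,Syu}. The closest work is that of Pylak et al.~\cite{Pylak}, who derived two-component Josephson equations for a pair of droplets in terms of a soft and a hard phase mode. To our knowledge, the self-trapping criterion in the presence of a hard spin mode has not been derived.

In this work we remove the scalar approximation. One might expect it to become exact as the spin mode becomes stiff. This is true only for the spin density. The spin phase is held by tunneling, with a restoring force that changes sign when the relative phase passes $\pi/2$. Let the dimer energy $H$ be $-1$ in the symmetric zero-phase state and $+1$ in the symmetric $\pi$-phase state. For net repulsion the scalar criterion of self-trapping is $H>1$. We prove the following.
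\begin{itemize}
\item For $H<0$ the scalar oscillations are stable for all times.
\item For $H>0$, all but an exponentially small fraction of nearly scalar states with relative phase below $\pi/2$ are self-trapped, for a number of periods that diverges in the dilute limit.
\item For $H>1$ self-trapping is permanent if the spin action lies below an explicit critical value, and it fails above this value.
\end{itemize}
The proofs use Arnold's idea of perpetual adiabatic invariance~\cite{Arnold} and the theory of slow separatrix crossing~\cite{CET,EE,Nei}. Switching between branches of the Josephson energy is familiar from chains of superconducting junctions~\cite{MLG}.

The paper is organized as follows. Section~\ref{sec:model} gives the coupled equations, and Section~\ref{sec:four} reduces them to four modes. Josephson oscillations and the two kinds of self-trapping are analyzed in Section~\ref{sec:dimer}. Section~\ref{sec:est} contains estimates for the LHY fluid.

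\section{The beyond mean field model for a mixture in a double-well potential}
\label{sec:model}

We take equal masses, equal atom numbers and equal intraspecies scattering lengths $a$. In the units of Ref.~\cite{AGS}, the quasi-one-dimensional modified Gross-Pitaevskii (GP) equations are
\begin{equation}\label{GP}
i\partial_t\Psi_{1,2}=\big[\hat H_0+\delta g\,n+\gamma n^{3/2}\pm g_s m\big]\Psi_{1,2},
\qquad \hat H_0=-\tfrac12\partial_x^2+V(x),
\end{equation}
where
\[
n=\tfrac12(|\Psi_1|^2+|\Psi_2|^2),\qquad m=\tfrac12(|\Psi_1|^2-|\Psi_2|^2),\qquad \int|\Psi_l|^2dx=1 .
\]
Here $V$ is an even double-well potential, $\delta g\propto a+a_{12}$ and $g_s\propto a-a_{12}$. The LHY term, with $\gamma\ge0$, is evaluated at $a_{12}=-a$~\cite{Petrov}. For $\Psi_1=\Psi_2$ we recover the equation of Ref.~\cite{AGS}.

The spin channel is much stiffer than the density channel. In a uniform LHY fluid with total density $n_0$ and coupling $g$, the energy density is $(64/15\sqrt\pi)\,gn_0^2\sqrt{n_0a^3}$. A density difference $\Delta n$ between the components costs $g(\Delta n)^2/2$. The ratio of the two stiffnesses is therefore
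\begin{equation}\label{ratio}
16\sqrt{n_0a^3/\pi},
\end{equation}
which is small wherever the LHY theory applies.

\section{Four-mode model}
\label{sec:four}

Let $2K$ be the splitting of the two lowest levels of $\hat H_0$, and let $\Phi_{L,R}$ be the corresponding localized modes. We put $\Psi_l=u_l\Phi_L+v_l\Phi_R$, drop the nonlinear overlap integrals, and measure time in units of $1/2K$. The parameters are
\[
\Lambda=\frac{\delta g}{2K}\int\Phi_L^4dx,\qquad
\epsilon=\frac{\gamma}{2K}\int|\Phi_L|^5dx,\qquad
G=\frac{g_s}{2K}\int\Phi_L^4dx .
\]
Write the imbalances $z_l=|u_l|^2-|v_l|^2$ and the relative phases $\phi_l=\arg v_l-\arg u_l$ as
\[
z_{1,2}=Z\pm\zeta,\qquad \phi_{1,2}=\psi\pm\theta .
\]
Then $\dot Z=-\partial_\psi H$, $\dot\psi=\partial_ZH$, $\dot\zeta=-\partial_\theta H$ and $\dot\theta=\partial_\zeta H$, with
\begin{gather}
H=W(Z)+\frac G2\zeta^2-\frac12\sum_{\pm}\sqrt{1-(Z\pm\zeta)^2}\,\cos(\psi\pm\theta),\label{H}\\
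W(Z)=\frac\Lambda2Z^2+\frac{\epsilon}{5\sqrt2}\,[A(Z)-2],\qquad A(Z)=(1+Z)^{5/2}+(1-Z)^{5/2}.\nonumber
\end{gather}
The flow is globally defined on the product of two Bloch spheres. The points $(\psi,\theta)$ and $(\psi+\pi,\theta+\pi)$ describe the same state. The invariant plane $\zeta=\theta=0$ carries the scalar dimer of Ref.~\cite{AGS}.

This reduction is exact for deep wells, by the usual argument (cf.~\cite{Sac}). Take a family of potentials $V\ge0$ whose lowest doublet stays bounded and is separated from the remaining spectrum by a fixed gap. Suppose that $K\to0$, that $\int|\Phi_L\Phi_R|dx\to0$, and that $\int\Phi_L^4dx$ stays bounded below. Keep $\Lambda,\epsilon,G$ fixed, so that all couplings in Eq.~(\ref{GP}) are $O(K)$.

For initial data in the span of $\Phi_{L,R}$, energy conservation and the inequality $\|\Psi\|_4^4\le\|\Psi\|_2^3\|\Psi_x\|_2$ bound $\Psi_l$ in $H^1$, and hence in $L^\infty$. Because of the gap, they also bound the part of $\Psi_l$ outside the span by $O(\sqrt K)$ in $L^2$. The projected equations thus differ from the four-mode equations by $O(\sqrt K+\int|\Phi_L\Phi_R|dx)$. By Gronwall's inequality the solutions converge on every finite interval of the rescaled time.

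We will need a bound on $W$. Put
\[
\lambda=W''(0)=\Lambda+\tfrac{3\sqrt2}{4}\epsilon,\qquad
\kappa=\big(\tfrac{3\sqrt2}{4}-1\big)\epsilon\approx0.061\,\epsilon .
\]
The binomial series gives $W'(Z)/Z=\lambda-\sum_{k\ge1}c_kZ^{2k}$, with $c_k\ge0$ and $\sum c_k=\kappa$. Hence $W$ is concave in $Z^2$, and
\begin{equation}\label{Wb}
\Lambda+\epsilon\le\lambda-\kappa Z^2\le W'(Z)/Z\le\lambda .
\end{equation}
Throughout we assume
\begin{equation}\label{A}
\lambda\ge0,\qquad \epsilon\le\tfrac32(1+\lambda),
\end{equation}
which implies $\kappa\le(1+\lambda)/10$. This covers every $\Lambda\ge0$, and in particular the LHY fluid $\Lambda=0$. It also covers the quasi-linear regime $\lambda=0$ of Ref.~\cite{AGS} for $\epsilon\le3/2$.

By Eq.~(\ref{ratio}), the dilute limit at fixed $\Lambda$ and $\epsilon$ is the limit
\[
\eta=G^{-1/2}\to0 .
\]

\section{Dimer model with the spin mode}
\label{sec:dimer}

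Introduce
\[
R=\sqrt{1-Z^2},\qquad X=R\cos\psi,\qquad Y=R\sin\psi,\qquad \tilde p=\zeta/\eta .
\]
Concavity of the square root in Eq.~(\ref{H}) gives the exact bound
\begin{equation}\label{low}
H\ge W(Z)-R+\tilde p^2/2 .
\end{equation}
The expansions below are uniform, together with their derivatives, when $H$ is bounded and $|Z|$ is bounded away from $1$. The letters $c$ and $C$ denote positive constants independent of $\eta$. We have
\[
H=W+\tfrac12\tilde p^2-X\cos\theta-\eta\tilde p\,(Z/R)\sin\psi\sin\theta+O(\eta^2\tilde p^2).
\]
The shift $p=\tilde p-\eta(Z/R)\sin\psi\sin\theta$ removes the term of order $\eta$. It has unit Jacobian, so the flow preserves volume in $(Z,\psi,p,\theta)$. With $r=|p|+|\sin\theta|$, the equations become
\begin{align}
\eta\dot\theta&=p+O(\eta^2r),&\eta\dot p&=-X\sin\theta+O(\eta^2r),\label{fast}\\
\dot Z&=-Y\cos\theta+O(\eta),&\dot\psi&=W'+\frac{ZX}{R^2}\cos\theta+O(\eta).\label{slow}
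\end{align}
The spin mode is thus a fast pendulum with the slowly varying gravity $X$. For its energy $h=p^2/2-X\cos\theta$ we get
\begin{equation}\label{hX}
H=W+h+O(\eta^2),\qquad \dot X=-W'Y+O(\eta),\qquad \dot h=-\dot X\cos\theta+O(\eta).
\end{equation}

We define the spin action by
\begin{equation}\label{J}
J=f(h,X)=\frac1{2\pi}\int_0^{2\pi}\big[2(h+X\cos\vartheta)\big]_+^{1/2}d\vartheta .
\end{equation}
It is the usual action for rotations and half of it for librations. On the separatrix $h=|X|$ it is continuous and equals $(4/\pi)\sqrt{|X|}$. The inverse of $f$ in $h$ is denoted by $h=\cE(J,X)$.

Let $\xi=\langle\cos\theta\rangle$ be the time average over the pendulum orbit, and let $T$ be its period in the time $t/\eta$. Then
\[
f_h=T/2\pi\nu,\qquad f_X=\xi f_h,\qquad \partial_X\cE=-\xi,
\]
where $\nu=1$ for rotations and $\nu=2$ for librations. Using $1-\cos\vartheta\le\vartheta^2/2$ in Eq.~(\ref{J}), we find
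\begin{equation}\label{small}
0\le h+|X|\le2J\qquad\text{for }J\le2 .
\end{equation}
Averaging Eq.~(\ref{slow}) replaces $\cos\theta$ by $\xi$. The averaged motion has the Hamiltonian
\begin{equation}\label{F}
F_J(Z,\psi)=W(Z)+\cE(J,X).
\end{equation}

At a fixed energy $E$, the averaged orbits are the level curves of $\cJ(Z,\psi)=f(E-W(Z),X)$. For a closed level curve $\cJ=j$, let $\Pi(j)$ be the period of the vector field $(\partial_\psi\cJ,-\partial_Z\cJ)$ on it. Equivalently, $\Pi=\oint dt/f_h$ along the averaged motion. The next lemma is Arnold's barrier argument~\cite{Arnold} in the form that we need.

\begin{lemma}\label{barrier}
Let a closed curve $\cJ=j>0$ lie in $|Z|<1$ and contain no critical point of $\cJ$. Suppose that the pendulum always rotates or always librates along it, and that $\Pi'(j)\ne0$. Fix a small $\delta>0$. If $\eta$ and $|H-E|$ are small enough, no trajectory with $(Z,\psi)$ near this curve can pass from $J=j-\delta$ to $J=j+\delta$.
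\end{lemma}

\begin{proof}
By symmetry it suffices to consider the section $\theta=0$, $p>0$ of the energy surface, with coordinates $(Z,\psi)$. The return time is $2\pi\nu\eta f_h+O(\eta^2)$. By Eq.~(\ref{slow}), the return map is the identity plus
\[
2\pi\nu\eta\,\big[(\partial_\psi\cJ,-\partial_Z\cJ)+O(\eta+|H-E|)\big].
\]
Let $I=\cJ$, and let $\alpha$ be the uniform angle of this vector field. The map then takes the form
\[
\alpha\mapsto\alpha+\eta\,[4\pi^2\nu/\Pi(I)+F_1],\qquad I\mapsto I+\eta F_2,
\]
with $F_{1,2}=O(\eta+|H-E|)$ in every $C^\ell$ norm. The flow preserves $\oint(Z\,d\psi+\zeta\,d\theta)$, and $d\theta=0$ on the section. Hence every closed curve around the annulus meets its image.

Moser's small twist theorem~\cite{Moser} states that a map of this form, with this intersection property and $\Pi'\ne0$, has an invariant curve around the annulus once $F_{1,2}$ are small in a fixed $C^\ell$ norm. The required smallness does not depend on $\eta$. We apply it in $|I-j|<\delta/2$. The map is close to the identity, so it preserves each side of the invariant curve. Between two returns $J$ changes only by $O(\eta)$, and the claim follows.
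\end{proof}

\subsection{Josephson oscillations}

i) The $\pi$-phase mode. Linearizing Eq.~(\ref{H}) at a scalar fixed point, we obtain the spin frequency
\[
\omega_s^2=GX+R^{-2}.
\]
The LHY term does not enter, so this is the same as for a mean-field mixture (cf.~\cite{AL,Mazz}). At $\psi=\pi$ the fixed point is unstable when $GR^3>1$.

The instability is not confined to fixed points. Let $x$ be the deviation of $\theta$ from the upper position of the pendulum, which is $\theta=0$ if $X<0$. Put $Q=px$. While $|x|\le\pi/2$ and $|X|$ is bounded below, Eq.~(\ref{fast}) gives
\begin{equation}\label{Q}
\eta\dot Q=p^2+|X|\,x\sin x+O(\eta^2r^2)\ge c\,(|Q|+r^2).
\end{equation}
A positive $Q$ therefore grows at least as $e^{ct/\eta}$. So at any point of a scalar orbit with $\cos\psi<0$, a perturbation of size $e^{-c/\eta}$ can drive $|\theta|$ to $\pi/2$ within a time of order one.

ii) The zero-phase mode. Let $\Gamma$ be the scalar orbit through $Z=Z_m\in(0,1)$, $\psi=0$. Its energy is $E=W(Z_m)-\sqrt{1-Z_m^2}$. On $\Gamma$ we have $X=W(Z)-E$, which is concave in $Z^2$ and positive at $Z_m$. Hence $|\psi|<\pi/2$ on the whole orbit exactly when $E<0$.

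\begin{theorem}\label{T1}
Let $E<0$. For every $\delta>0$ there are $\delta',\eta_0>0$ such that, for $\eta<\eta_0$, every solution starting within $\delta'$ of $\Gamma\times\{p=\theta=0\}$ stays within $\delta$ of this set for all times.
\end{theorem}

\begin{proof}
By Eqs.~(\ref{Wb}) and (\ref{A}), $W'/Z\ge-1/10$, so $W-R$ increases with $|Z|$. For $H$ near $E$, Eq.~(\ref{low}) then confines $|Z|$ to $|Z|\le Z_m+o(1)$. There $h=H-W+O(\eta^2)\le-c$. It follows that $X\cos\theta\ge c$, so the solution remains in the region $X>0$, $\cos\theta>0$.

Averaging the derivative of $p\sin\theta$ over a pendulum orbit gives
\[
X=3X\langle\cos^2\theta\rangle+2h\xi\le3X\xi ,
\]
so $\xi\ge1/3$. Since
\[
\nabla\cJ=-f_h\,\big(W'+\xi ZX/R^2,\ \xi Y\big),
\]
the only critical point of $\cJ$ in the disc bounded by $\Gamma$ is a nondegenerate maximum $J_m$ at $Z=\psi=0$. The levels $0\le j<J_m$ are therefore single closed curves. The function $\Pi(j)$ is analytic on $(0,J_m)$ and has limits at both ends. We show that these limits differ.

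At $j=0$ we have $1/f_h=2\sqrt X$ and $\dot Z^2=1-Z^2-X^2$. Put
\[
X_m=\sqrt{1-Z_m^2},\qquad \bar\lambda=\frac{2[W(Z_m)-W(Z)]}{Z_m^2-Z^2}\ge\lambda-\kappa Z_m^2 .
\]
Then $\dot Z^2=(Z_m^2-Z^2)[1+\bar\lambda(X+X_m)/2]$ and $\bar\lambda(X_m-X)\ge0$. With $Z=Z_m\sin\varphi$,
\begin{equation}\label{P0}
\Pi(0)=2\int_0^{2\pi}\Big[\frac1X+\bar\lambda+\frac{\bar\lambda(X_m-X)}{2X}\Big]^{-1/2}d\varphi
\le\frac{4\pi}{\sqrt{1+\lambda-\kappa Z_m^2}} .
\end{equation}

At $j=J_m$ the pendulum has $X=1$ and $h=E$. Its frequency is $\omega=\pi/2\bK$, and $\xi=2\bE/\bK-1$, where $\bK$ and $\bE$ are the complete elliptic integrals with $k^2=(1+E)/2$. The averaged motion has the frequency $\sqrt{\xi(\lambda+\xi)}$. Also
\[
\bK^2(\omega^2-\xi)=\pi^2/4-\bE^2+(\bK-\bE)^2>0 .
\]
Therefore
\begin{equation}\label{P1}
\Pi(J_m)=\frac{4\pi\omega}{\sqrt{\xi(\lambda+\xi)}}>\frac{4\pi}{\sqrt{\lambda+\xi}} .
\end{equation}
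The virial relation $\langle p^2\rangle=\langle\theta\sin\theta\rangle\le2(1-\xi)$ gives $1+E\le2(1-\xi)$. On the other hand,
\[
1+E=1-X_m+W(Z_m)\ge(1+\lambda-\kappa)Z_m^2/2\ge2\kappa Z_m^2 .
\]
Thus $1-\xi\ge\kappa Z_m^2$, and Eqs.~(\ref{P0}) and (\ref{P1}) give $\Pi(0)<\Pi(J_m)$.

By analyticity there are arbitrarily small $j$ with $\Pi'(j)\neq0$. Lemma~\ref{barrier} then keeps $J$ small for all times. By Eq.~(\ref{small}), $p$, $\theta$ and $W-X-E$ stay small as well.
\end{proof}

Near $\Gamma$, Eq.~(\ref{slow}) is close to the scalar system, so $Z$ keeps changing sign. The zero-phase frequency $\omega_J=\sqrt{1+\lambda}$ of Ref.~\cite{AGS} is thus robust. For a finite spin libration, the averaged motion replaces it by $\sqrt{\xi(\lambda+\xi)}$.

\subsection{Self-trapped regime}

Now let $H>0$, so that $\psi$ reaches $\pi/2$. There the upper and lower positions of the pendulum are exchanged. The scalar solution stays at $\theta=0$, which has become the upper position. We show that a typical nearby solution moves to the new lower position. It then follows Eq.~(\ref{F}) with $J=0$, that is
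\begin{equation}\label{F0}
F_0=W(Z)-\sqrt{1-Z^2}\,|\cos\psi| .
\end{equation}

\begin{theorem}\label{T2}
Let $\Lambda+\epsilon>0$ and $0<E_1<E_2<W(1)$. Let $b,s>0$ with $b+s<1$. For every sufficiently small $j>0$ there is $\eta_0>0$ with the following property. If $\eta<\eta_0$, then all initial states with $E_1\le H\le E_2$ and $J\le j$, except for a set of volume at most $\exp(-\eta^{-s})$, satisfy
\[
J(t)\le3j,\qquad W(Z(t))\ge H-7j>0\qquad\text{for }0\le t\le\eta^{-b}.
\]
In particular, $Z$ keeps its sign. During this time $(Z,\psi)$ differs by at most $Cj(1+t)$ from the orbit of $F_0$ with the same energy, initial phase and sign of $Z$. The constant $C$ does not depend on $j$.
\end{theorem}

\begin{proof}
\emph{Slow variables.} By Eq.~(\ref{low}), the invariant set $H\le E_2$ has bounded $p$ and $|Z|\le Z_1<1$. As long as $J\le3j$, Eqs.~(\ref{hX}) and (\ref{small}) give
\[
|X|-6j\le X\cos\theta\le|X|,\qquad |F_0-H|\le7j .
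\]
Hence $W(Z)\ge H-7j$. Take $Z>0$ for definiteness. Then $W'\ge c$ by Eq.~(\ref{Wb}), and
\[
\dot\psi=W'+Z|X|/R^2+O(j)=\partial_ZF_0+O(j)\ge c .
\]
Since $\partial_ZF_0\ge c$, the relation $F_0=H+O(j)$ determines $Z$ as a Lipschitz function of $\psi$, up to $O(j)$. The phase therefore obeys the same autonomous equation as for $F_0$, up to $O(j)$. This gives the error $Cj(1+t)$.

It remains to prove that $J$ does not reach $3j$. From now on the constants may depend on $j$.

\emph{The exceptional set.} Put $L=\eta^{-s}$. We discard the states for which $r(t)<e^{-L}$ at some $t\in[0,\eta^{-b}]$. Equation~(\ref{fast}) gives $|\dot r|\le Cr/\eta$. A discarded state therefore has $r\le Ce^{-L}$ at one of the times $t=0,\eta,2\eta,\dots$, of which there are at most $\eta^{-2}$. Volume is conserved, so the discarded set has volume at most $C\eta^{-2}e^{-2L}\le e^{-L}$.

For the remaining states, we integrate Eq.~(\ref{Q}) using $r\ge e^{-L}$ and $|Q|\le C$. It follows that, while $|X|$ is bounded below, each visit to $|x|\le\pi/2$ lasts at most $C\eta L$.

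\emph{Passage through the separatrix.} Consider a time interval spent in the layer $j\le J\le3j$, during which $\psi$ stays between two consecutive multiples of $\pi/2$. Its length is bounded, and $X$ and $Y$ do not change sign on it.

Put $D=h-|X|$. On the separatrix $D=0$ we have $|X|=\pi^2J^2/16$. So we can fix $d_0>0$ such that $j^2/2\le|X|\le6j^2$ in the zone $|D|\le d_0$ of the layer. In this zone $|Y|\ge c$. By Eq.~(\ref{hX}), $d|X|/dt$ then has a fixed sign and modulus at least $c$, and
\[
\dot D=-\frac{d|X|}{dt}\,(1-\cos x)+O(\eta).
\]
Suppose that $|X|$ decreases. The other case follows on replacing $D$ by $-D$.

Since $|\dot\theta|\le C/\eta$, every interval of length $C\eta L$ in the zone contains a time $c\eta$ during which $1-\cos x\ge1/2$. Over such an interval $D$ gains at least $c\eta-C\eta^2L$. As $\eta L\to0$, we obtain
\begin{equation}\label{mono}
D(t_2)-D(t_1)\ge c\,(t_2-t_1)/L-C\eta
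\end{equation}
on any interval $[t_1,t_2]$ spent in the zone. In particular, the solution cannot leave the zone between two times at which $|D|\le d_0/2$. For $\eta\le d\le d_0/2$, all times with $|D|\le d$ therefore lie in one interval of length at most $CLd$.

\emph{Change of the action.} By Eq.~(\ref{hX}),
\[
\dot J=-W'Y\,(f_X-f_h\cos\theta)+O\big(\eta|f_h|+\eta|f_X|\big).
\]
The bracket has zero mean over each pendulum orbit. For $D\neq0$, let $U(\theta,p,X)$ be the zero-mean solution of
\[
(p\,\partial_\theta-X\sin\theta\,\partial_p)\,U=f_h\cos\theta-f_X .
\]
Away from the separatrix, $U$ is smooth and has bounded derivatives on the layer. Near the separatrix, for $X>0$, direct integration gives
\[
U=\pm\frac{2}{\pi X}\big[\bK(k)\,E(\varphi,k)-\bE(k)\,F(\varphi,k)\big],
\]
with the incomplete elliptic integrals $E(\varphi,k)$ and $F(\varphi,k)$. For librations, the sign is $+$, and $k\sin\varphi=\sin(\theta/2)$, $k\cos\varphi=p/2\sqrt X$. For rotations, the sign is that of $p$, and $\varphi=\theta/2$, $k^2=2X/(h+X)$. The case $X<0$ follows by shifting $\theta$ by $\pi$.

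In both cases $k$ and $\varphi$ have bounded derivatives, and $1-k^2$ is comparable to $|D|$. The bracket is $\pi$-periodic in $\varphi$, and its derivatives in $\varphi$ and $k$ are $O(1/(1-k^2))$. Hence, on the layer,
\[
|U|+|f_h|+|f_X|\le C\ln(2+1/|D|),\qquad |\nabla U|\le C/|D| .
\]
The terms of order one cancel in the derivative of $J-\eta W'YU$, and we get
\begin{equation}\label{corr}
\Big|\frac d{dt}\big(J-\eta W'YU\big)\Big|\le\frac{C\eta}{|D|}.
\end{equation}

The times with $|D|\le\eta$ lie in an interval of length at most $C\eta L$. On it $h$ and $X$ change by at most $C\eta L$. By the logarithmic bound on $f_h$ and $f_X$, the action changes by at most $C\eta L\ln(1/\eta)$.

Outside this interval we use Eq.~(\ref{corr}). By Eq.~(\ref{mono}), each dyadic range $d/2\le|D|\le d$ contributes at most $CL$ to $\int dt/|D|$, and there are $O(\ln(1/\eta))$ such ranges. So the whole change of $J$, while $\psi$ stays between two consecutive multiples of $\pi/2$, is at most $C\eta L\ln(1/\eta)$.

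Up to the time $\eta^{-b}$ the phase passes at most $C\eta^{-b}$ such multiples. During any stay in the layer, $J$ thus changes by at most $C\eta^{1-b-s}\ln(1/\eta)$, which tends to zero. To reach $3j$ it would have to change by $2j$.
\end{proof}

Let us apply this to a scalar state with $0<|Z(0)|<1$ and $|\psi(0)|<\pi/2$. It has $J=0$ and $H=W(Z(0))-X(0)<W(1)$. Perturb it uniformly at random in a ball of radius $\eta^M$, with any fixed $M>0$. The volume of the ball is a power of $\eta$, so the probability of the exceptional set tends to zero.

For $H<0$ the imbalance then oscillates about zero, by Theorem~\ref{T1}. For $H>0$ it is self-trapped, by Theorem~\ref{T2}. The threshold is therefore $H=0$, and for $\Lambda+\epsilon>0$ the condition for self-trapping is
\begin{equation}\label{Lc}
\Lambda>\Lambda_c=\frac{2}{Z(0)^2}\Big[\sqrt{1-Z(0)^2}\cos\psi(0)-\frac{\epsilon}{5\sqrt2}\,(A-2)\Big],
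\end{equation}
with $A=A(Z(0))$. For the LHY fluid it reads
\begin{equation}\label{ec}
\epsilon>\epsilon_c=\frac{5\sqrt2\,\sqrt{1-Z(0)^2}\,\cos\psi(0)}{A-2}.
\end{equation}
The scalar criterion of Ref.~\cite{AGS} contains $1+X(0)$ in place of $X(0)$. The ratio of the two critical values of $\epsilon$ is $X(0)/[1+X(0)]<1/2$.

In this regime $\theta$ slips by an odd multiple of $\pi$ whenever $\cos\psi$ changes sign. Modulo $2\pi$, both relative phases jump from $\pi/2$ to $-\pi/2$, and the current is reversed. In the limit, $|Z|$ oscillates between the values $Z_\pm$ given by
\[
W(Z_-)=H,\qquad W(Z_+)-\sqrt{1-Z_+^2}=H,
\]
with the period
\[
2\int_{Z_-}^{Z_+}\frac{dZ}{\sqrt{1-Z^2-(W(Z)-H)^2}} .
\]

The time interval in Theorem~\ref{T2} is finite for each $\eta$. By Section~\ref{sec:four}, the same self-trapping therefore occurs for the coupled GP equations~(\ref{GP}), if the wells are deep enough for the given $\eta$.

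\subsection{Permanent self-trapping}

We now allow any spin excitation and ask when $Z$ keeps its sign for all times. Let $\lambda\ge1$. This includes every case in which the scalar criterion $H>1$ can hold, since for $\lambda\le1$ scalar states have $H\le W+R\le1$.

Define $H_c(J)=1$ for $J\le4/\pi$, and $H_c(J)=\cE(J,1)$ for $J>4/\pi$. In parametric form the second branch is
\begin{equation}\label{Hc}
H_c=\frac2{k^2}-1,\qquad J=\frac{4\,\bE(k)}{\pi k},\qquad 0<k<1 .
\end{equation}

\begin{theorem}\label{T3}
Let $\lambda\ge1$. Fix a point in the variables $(Z,\psi,p,\theta)$ with $0<|Z|<1$, energy $E=W+h$ and action $J_0$.

i) Let $E>H_c(J_0)$ and $\delta>0$. For small $\eta$, all solutions starting in a neighbourhood of this point, independent of $\eta$, satisfy
\[
W(Z(t))\ge E-H_c(J_0)-\delta\qquad\text{for all }t .
\]

ii) Let $1<E<H_c(J_0)$. For small $\eta$, all solutions starting near this point change the sign of $Z$ within a time bounded independently of $\eta$.
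\end{theorem}

\begin{proof}
We first describe $F_j$ for $j>4/\pi$. The pendulum then rotates for all $|X|\le1$. For $X>0$ write
\[
h+X\cos\theta=\frac q2\,|1+\rho e^{i\theta}|^2,\qquad q=h+\sqrt{h^2-X^2},\qquad \rho=X/q<1 .
\]
Parseval's formula gives $j=\sqrt q\,S(\rho)$, where
\[
S(\rho)=\sum_{k\ge0}\binom{1/2}{k}^2\rho^{2k},\qquad S(0)=1,\qquad S(1)=\frac4\pi .
\]
Hence $q>1$, and $1-\rho^2\ge1-X^2\ge Z^2$. Since $S$ is convex in $\rho^2$,
\begin{equation}\label{q}
\frac1q<\frac{S(\rho)^2}{S(1)^2}\le\frac{S(\rho)}{S(1)}\le1-\Big(1-\frac\pi4\Big)(1-\rho^2)\le1-\frac{Z^2}5 .
\end{equation}

The time average over the rotation has the weight $|1+\rho e^{i\theta}|^{-1}$. With the decreasing coefficients $\beta_k=|\binom{-1/2}{k}|$, we find
\[
0<\partial_X\cE=-\xi=\frac{\sum\beta_k\beta_{k+1}\rho^{2k+1}}{\sum\beta_k^2\rho^{2k}}<\rho=\frac Xq .
\]
For $\lambda\ge1$, Eqs.~(\ref{Wb}) and (\ref{A}) give $W'/Z\ge1-Z^2/5$. The function $\cE$ is even in $X$, so Eq.~(\ref{q}) yields
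\begin{equation}\label{FZ}
\partial_ZF_j=W'-Z\cos^2\psi\;\frac{\partial_X\cE}{X}>0\qquad\text{for }0<Z<1 .
\end{equation}
On the line $Z=0$, $F_j$ decreases strictly from $H_c(j)$ at $\psi=0$ to $j^2/2$ at $\psi=\pi/2$. At $Z=\pm1$ it equals $W(1)+j^2/2$.

i) Put $J_1=\max(J_0,4/\pi)$, and define $J_c>J_1$ by $H_c(J_c)=E$. For $J_1<j<J_c$ we have $H_c(j)<E$. At the initial point, $E=F_{J_0}<F_j<W(1)+j^2/2$. By Eq.~(\ref{FZ}), the level $\cJ=j$ thus consists of two regular closed curves $Z=\pm Z_j(\psi)$, with $0<Z_j<1$. They depend analytically on $j$.

As $j\to J_c$, these curves approach the critical point $Z=\psi=0$ of $\cJ$, so $\Pi(j)\to\infty$. Hence $\Pi$ is not constant, and we can choose $j$ arbitrarily close to $J_1$ with $\Pi'(j)\ne0$.

Take $\delta_1>0$ small. Take $Z_2<1$ larger than the initial $|Z|$ and than $\max Z_{j-\delta_1}$. For $H$ near $E$ and small $\eta$, we have $J<j-\delta_1$ initially, and also whenever $|Z|=Z_2$. By Lemma~\ref{barrier}, $J<j+\delta_1$ whenever $|Z|\le Z_2$. At these times
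\[
h\le\cE(j+\delta_1,X)\le H_c(j+\delta_1),
\]
so $W(Z)\ge H-H_c(j+\delta_1)-O(\eta^2)$. Since $W$ increases with $|Z|$, the same bound holds during excursions to $|Z|>Z_2$. The continuity of $H_c$ gives the claim.

ii) Here $J_0>4/\pi$ and $J_0^2/2<E<H_c(J_0)$. The averaged orbit is a regular closed curve around $Z=0$, $\psi=\pm\pi/2$, symmetric under $Z\to-Z$. It avoids the separatrix of the pendulum. By the averaging theorem for one fast phase, the solution follows it with error $O(\eta)$ over one period. Hence $Z$ changes sign.
\end{proof}

At each energy above $1$, the condition for permanent self-trapping is thus
\begin{equation}\label{perm}
H>H_c(J),
\end{equation}
and it is sharp. Scalar states have $J\le4/\pi$, so near them Eq.~(\ref{perm}) becomes $H>1$. The criterion of Ref.~\cite{AGS} therefore guarantees permanent self-trapping in the mixture, although the scalar orbit from which it was derived is unstable.

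\section{Estimates for the LHY fluid}
\label{sec:est}

Let us take $\Lambda=0$ and $Z(0)=0.4$, as in Ref.~\cite{AGS}. Then $A-2\approx0.598$. For $\psi(0)=0$ and a weak spin perturbation, the regimes in the dilute limit are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
 & Scalar dimer & Two components\\
\hline
$\epsilon<10.84$ & oscillations & oscillations for all times\\
$10.84<\epsilon<22.66$ & oscillations & long-lived self-trapping\\
$\epsilon>22.66$ & self-trapping & self-trapping for all times\\
\hline
\end{tabular}
\end{center}
For example, at $\epsilon=15$ the scalar dimer predicts oscillations between $-0.4$ and $0.4$. Equation~(\ref{F0}) gives oscillations between $0.21$ and $0.4$. The difference can be seen in the total atom numbers of the wells.

The $\pi$-phase example of Ref.~\cite{AGS}, with $\epsilon=1$, has $H\approx1.001$ and $\lambda\approx1.06$. By Eq.~(\ref{Q}) its two components do not remain in phase. By Theorem~\ref{T3} it is nevertheless self-trapped for small enough $\eta$.

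For $\lambda\gg1$, Eq.~(\ref{ratio}) gives the estimate $\omega_J/\omega_s\approx4(n_0a^3/\pi)^{1/4}$. This is about $0.17$ at $n_0a^3=10^{-5}$. The theorems are asymptotic and give no numerical value of $\eta_0$, so the size of the corrections at such densities is not determined here.

\section{Conclusion}

We have analyzed tunneling and self-trapping of a symmetric Bose mixture with the LHY term without the scalar approximation. In the dilute limit this approximation is stable exactly for those orbits on which the relative phase stays below $\pi/2$.

Beyond this amplitude the spin phase slips, and typical nearly scalar states follow the Hamiltonian~(\ref{F0}). They are self-trapped under the conditions~(\ref{Lc}) and (\ref{ec}), for times $G^{b/2}/2K$ with any $b<1$. For the LHY fluid this lowers the critical nonlinearity by more than a factor of two. Permanent self-trapping in the four-mode model is governed, at energies $H>1$, by the sharp condition~(\ref{perm}).

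We have not determined whether typical states with $0<H<1$ escape at still longer times. This question, and the extension to unequal intraspecies couplings, are left for future work.

\end{document}
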